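# Dobbertin's conjecture on balanced Boolean functions first fails in twelve variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1994 Dobbertin conjectured that his recursive construction gives the largest nonlinearity of a balanced Boolean function in an even number $n$ of variables. We prove that the conjecture is true for $n=10$, false for every $n\ge12$ divisible by 4, and false for all sufficiently large even $n$. The maximum nonlinearity of a balanced function is exactly 492 for $n=10$ and exactly 2012 for $n=12$. No proof uses a computer.

## 1. Introduction

For $f:\mathbb F_2^n\to\mathbb F_2$ let $W_f(\xi)=\sum_x(-1)^{f(x)+\xi\cdot x}$. The function is *balanced* if $W_f(0)=0$, and its *nonlinearity* is $2^{n-1}-\frac12\max|W_f|$. Put
$$R(n)=\min_{f\text{ balanced}}\ \max_\xi|W_f(\xi)|,\qquad \mathrm{NLB}(n)=2^{n-1}-\tfrac12R(n).$$
Thus $\mathrm{NLB}(n)$ is the largest nonlinearity of a balanced function. Parseval's identity gives $R(n)>2^{n/2}$.

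### Previous results

For $k\ge2$,
$$2^k+4\ \le\ R(2k)\ \le\ 2^k+R(k).\tag{1}$$
The lower bound is due to Seberry, Zhang and Zheng [8] and the upper bound to Dobbertin [2], who conjectured that it is sharp.

**Dobbertin's conjecture.** $R(2k)=2^k+R(k)$ for all $k$. Equivalently, $\mathrm{NLB}(2k)=2^{2k-1}-2^k+\mathrm{NLB}(k)$.

To our knowledge no construction has beaten this bound; see [5]. Schmidt [7] proved a different conjecture from [2], that $R(n)/2^{n/2}\to1$.

Recently Lou, Xu and Wang [4] proved $\mathrm{NLB}(8)=116$, which confirms the conjecture up to eight variables. They also report an independent computer-assisted claim of this result. They ask whether a balanced function of ten variables can have nonlinearity 494, and whether $R(2k)\ge2^k+8$ for all $k\ge4$ [4, Open Problems 3 and 4].

### New results

**Theorem 1.** For every even $n\ge10$, $\ R(n)\ge2^{n/2}+8$.

**Theorem 2.** For every $n\ge12$ divisible by 4, $\ R(n)\le2^{n/2}+2^{n/4}$.

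**Theorem 3.** If $r\ge3$, $\ k+r\equiv0\pmod4$ and $k\ge2r4^r$, then
$$R(2k)\le2^k+\tfrac52\,2^{(k-r)/2}.$$
Consequently $R(n)<2^{n/2}+2^{n/4}$ for every even $n\ge10^5$, and for even $n\to\infty$,
$$R(n)=2^{n/2}+O\!\left(2^{n/4}\,(\log n/n)^{1/4}\right).$$

Theorem 1 answers both questions of [4]. Theorem 3 shows that the conjectured second term does not even have the right order of magnitude.

**Corollary 4.** $\mathrm{NLB}(10)=492$ and $\mathrm{NLB}(12)=2012$. Dobbertin's conjecture holds for $n=10$. It fails for every $n\ge12$ divisible by 4 and for every even $n\ge10^5$.

*Proof.* The function $x_1x_2+x_3x_4+x_5$ shows that $R(5)\le8$. So Theorem 1 and (1) give $40\le R(10)\le32+R(5)\le40$. Theorems 1 and 2 give $R(12)=72$. The failures follow from Theorems 2 and 3, because $R(n/2)>2^{n/4}$. ∎

| $n$ | previous bounds on $\mathrm{NLB}(n)$ | this paper |
|---|---|---|
| 10 | 492 – 494 | **492** |
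| 12 | 2010 – 2014 | **2012** |
| 14 | 8120 – 8126 | 8120 – 8124 |
| 16 | 32628 – 32638 | 32632 – 32636 |
| 20 | 523756 – 523774 | 523760 – 523772 |

### Methods

Theorem 1 uses the idea with which Wang, Lou and Wang [9] determined the covering radius of $RM(1,9)$. The low binary digits of a Walsh spectrum are Boolean functions of low degree. A nearly flat spectrum must correlate strongly with such a digit, and by duality this correlation is at most the Walsh $\ell^1$ norm of the digit. We also use the splitting into two ternary functions from [4], where the quadratic digit is shown to have maximal rank for $n=8$. Our additional step is to show that maximal rank is incompatible with the next digit.

Both papers also derive contradictions from the fact that a concatenation has Walsh peak $\max(|A|+|B|)$, where $A$ and $B$ are the spectra of its halves. We use this fact constructively. Dobbertin balances a bent function by changing it on one subspace, and the resulting error adds to a flat spectrum. We spread the changes over several subspaces, so that the error is concentrated on a structured set of frequencies. We then make further changes that lower the main term on that set.

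The building blocks are classical: Maiorana–McFarland functions and their concatenations [1, 3], and vectorial bent functions [6].

## 2. Notation and standard facts

Write $\chi(t)=(-1)^t$. Every $\mathbb F_2$-space carries a nondegenerate symmetric bilinear form $x\cdot y$. On a finite field we use $\mathrm{Tr}(xy)$. For a real function $g$ put $\widehat g(\xi)=\sum_xg(x)\chi(\xi\cdot x)$. A *sign function* takes values $\pm1$, a *flat* is an affine subspace, and $\mathbb E$ denotes the average. We use the following facts; see [1].

* **(F1)** $\mathbb E\,\widehat g^{\,2}=\sum_xg(x)^2$ and $\sum\widehat g\,h=\sum g\,\widehat h$.
* **(F2)** For a subspace $L$, $\ \sum_{\xi\in c+L}\widehat g(\xi)=|L|\sum_{x\in L^\perp}g(x)\chi(c\cdot x)$.
* **(F3)** A Boolean function with even weight on every $d$-dimensional flat has degree less than $d$.
* **(F4)** Let $Q$ be quadratic (of degree at most 2) on $\mathbb F_2^d$, with polar form of rank $2s$. Then $\widehat{\chi(Q)}$ has $4^s$ nonzero values, each equal to $\pm2^{d-s}$. If $2s=d$, then $\widehat{\chi(Q)}=2^{s}\chi(Q^*)$, where $Q^*$ is again quadratic of full rank.
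* **(F5)** If $B$ is a sign function and $\Lambda$ is an invertible linear map, then $\widehat B\circ\Lambda$ is the transform of a sign function. So we may change frequency coordinates freely.

## 3. Proof of Theorem 1

Let $n=2k\ge10$ and $K=2^{k-1}$, so that $16\mid K$. Let $f$ be balanced, and let $b$ be the sum of the points of its support. For $\xi\ne0$,
$$W_f(\xi)=-2^n+4\,\#\{x:f(x)=1,\ \xi\cdot x=1\}.$$
Hence $W_f(\xi)\equiv4(\xi\cdot b)\pmod8$ for all $\xi$. It therefore suffices to derive a contradiction from $\max|W_f|\le2^k+4$.

If $b=0$, then $|W_f|\le2^k$ everywhere and $W_f(0)=0$, contrary to (F1). So, after a linear change of variables, $b$ is the last unit vector. With $F=\chi(f)$, define on $\mathbb F_2^{2k-1}$
$$u=\tfrac12\big(F(\cdot,0)+F(\cdot,1)\big),\qquad v=\tfrac12\big(F(\cdot,0)-F(\cdot,1)\big).$$
These functions take values in $\{0,\pm1\}$ and satisfy $u^2+v^2=1$. Their transforms are $U=\frac12W_f(\cdot,0)$ and $V=\frac12W_f(\cdot,1)$. Thus
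$$U\equiv0\ (\mathrm{mod}\ 4),\quad|U|\le K,\qquad V\equiv2\ (\mathrm{mod}\ 4),\quad|V|\le K+2.$$
By (F1), $\mathbb EU^2+\mathbb EV^2=2K^2$. Since $U(0)=0$,
$$\Delta:=K^2-\mathbb EU^2=\mathbb EV^2-K^2>0.$$

**Step 1: two quadratic digits.** Put $P=U/4\bmod2$ and $Q=(V-2)/4\bmod2$. By (F2), the sums of $U$ and of $V$ over any 3-flat are divisible by 8. So $P$ and $Q$ are quadratic by (F3).

The function $U+V$ is the transform of the sign function $F(\cdot,0)$. By (F2), its sum over a 2-flat is 4 times a sum of an even number of signs, and so is divisible by 8. Hence $P+Q$ is affine. So $P$ and $Q$ have the same rank $2s$, and $2^s\le K$.

**Step 2: the $\ell^1$ bound.** Put $V'=\chi(Q)V$. Then $V'\equiv2\pmod8$ and $|V'|\le K+2$, so $|V'-2|\le K$. Hence
$$\Gamma:=K^2-(V'-2)^2\ge0 .$$
By (F1) and (F4),
$$\mathbb EV'=2^{1-2k}\sum_xv(x)\,\widehat{\chi(Q)}(x)\le2^{1-2k}\,\big\|\widehat{\chi(Q)}\big\|_1=2^s.$$
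Since $V^2=K^2-4+4V'-\Gamma$, it follows that
$$\Delta\le4(2^s-1)-\mathbb E\Gamma.\tag{2}$$
In particular $s\ge1$.

By (F4), $P=1$ on at least a fraction $\frac12(1-2^{-s})$ of the points. At those points $|U|\le K-4$. So $\Delta\ge(1-2^{-s})(4K-8)$, and (2) gives
$$0\le\mathbb E\Gamma\le4(1-2^{-s})(2^s-K+2).$$
This forces $2^s=K$ and
$$\mathbb E\Gamma<8.\tag{3}$$

**Step 3: the next digit.** Since $s\ge2$, the polar form of $Q$ is nondegenerate on some 4-dimensional subspace. On every coset $A$ of this subspace, $\sum_A\chi(Q)=\pm4$. If $V'\equiv2\pmod{16}$ throughout $A$, then
$$\sum_AV\equiv2\sum_A\chi(Q)\equiv8\pmod{16},$$
contrary to (F2). So $V'\equiv10\pmod{16}$ on at least $1/16$ of all points.

Since $16\mid K$, at these points $|V'-2|\le K-8$, and so $\Gamma\ge16K-64$. Therefore $\mathbb E\Gamma\ge K-4\ge12$, contradicting (3). ∎

## 4. A framework for the constructions

**Proposition 5.** Let $Z$ have dimension $2m$. Let $Q$ be a quadratic function of full rank on $Z$ that vanishes on $m$-dimensional subspaces $L_1,\dots,L_J$, where $J=2^{r-1}$. Let $S\subseteq\mathbb F_2^r\times Z$ satisfy
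$$\#\{x:(x,z)\in S\}=\#\{i:z\in L_i\}\qquad(z\in Z).\tag{4}$$
Let $\delta\ge0$. Suppose that for each nonzero $a\in\mathbb F_2^r$ there is a sign function $B_a$ on $Z$ with
$$2^r|\widehat{B_a}(\xi)|+2|\widehat{1_S}(a,\xi)|\le2^{m+r}+\delta\qquad(\xi\in Z).\tag{5}$$
Then $R(2m+2r)\le2^{m+r}+\delta$.

*Proof.* On $\mathbb F_2^r\times\mathbb F_2^r\times Z$ define
$$F(x,y,z)=\begin{cases}\chi(Q(z))-2\cdot1_S(x,z),&y=0,\\ \chi(x\cdot y)\,B_y(z),&y\ne0.\end{cases}$$
This is a sign function, because $Q(z)=0$ whenever $(x,z)\in S$.

For $a\ne0$, summing over $x$ gives
$$\widehat F(a,b,\xi)=2^r\chi(a\cdot b)\,\widehat{B_a}(\xi)-2\,\widehat{1_S}(a,\xi),$$
which is bounded by (5).

For $a=0$, let $\nu(\xi)=\#\{i:\xi\in L_i^\perp\}$. By (4),
$$\widehat F(0,b,\xi)=2^r\,\widehat{\chi(Q)}(\xi)-2^{m+1}\nu(\xi).$$
If $\nu(\xi)=0$, this is $\pm2^{m+r}$. By (F2), the $2^m$ values of $\widehat{\chi(Q)}$ on $L_i^\perp$ sum to $2^{2m}$, so each equals $+2^m$. Hence if $\nu(\xi)\ge1$, then
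$$\widehat F(0,b,\xi)=2^{m+1}(J-\nu(\xi))\in[0,2^{m+r}].$$
Finally $\nu(0)=J$, so $F$ is balanced. ∎

## 5. Proof of Theorem 2

Take $r=2$ and $m=n/2-2$, so that $m\ge4$ is even. Put $h=m/2+2\le m$. Write the elements of $E=\mathbb F_2^m$ as $e=(e_0,e_1)$ with $e_1\in\mathbb F_2^h$.

Choose $\Phi:E\to\mathbb F_2^2$ such that $a\cdot\Phi$ is quadratic of full rank for every $a\neq0$. For example, identify $E$ with $\mathbb F_{2^{m/2}}^2$, multiply the two coordinates, and apply a linear surjection onto $\mathbb F_2^2$.

**The set $S$.** Let $Z=E\times E$ and $Q(z,z')=z\cdot z'$. Then $Q$ vanishes on the images $L_1,L_2$ of the injections
$$\iota_1(e)=(e,0),\qquad\iota_2(e)=\big((e_0,0),(0,e_1)\big).$$
Fix a nonzero $c\in\mathbb F_2^2$ and put
$$S=\{(\Phi(e),\iota_1(e)):e\in E\}\ \cup\ \{(\Phi(e)+c,\iota_2(e)):e\in E\}.$$
The union is disjoint, since $\iota_1(e)=\iota_2(e')$ implies $e=e'$. So (4) holds.

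Fix $a\ne0$ and let $g=(a\cdot\Phi)^*$ as in (F4). For a frequency $(\xi,\xi')\in Z$ put $\tau=\xi_1+\xi_1'\in\mathbb F_2^h$. Then
$$\widehat{1_S}(a,\xi,\xi')=2^{m/2}\Big(\chi\big(g(\xi)\big)+\chi\big(a\cdot c+g(\xi+(0,\tau))\big)\Big).$$
Because $g$ is quadratic of full rank,
$$a\cdot c+g(\xi)+g(\xi+(0,\tau))=\eta\cdot\tau+p(\tau),$$
where $\xi\mapsto\eta$ is a linear surjection onto $\mathbb F_2^h$ and $p$ is a Boolean function. The coordinates of $(\eta,\tau)$ are $2h$ independent linear forms on $Z$. With $\sigma=\chi(\eta\cdot\tau+p(\tau))$ we obtain
$$|\widehat{1_S}(a,\xi,\xi')|=2^{m/2}(1+\sigma).\tag{6}$$

**The function $B_a$.** Let $p'(0)=0$, and let $p'=p$ elsewhere. Then $H=\chi(\eta\cdot\tau+p'(\tau))$ equals 1 for $\tau=0$ and equals $\sigma$ otherwise. So $H\ge\sigma$.

On $\mathbb F_2^h\times\mathbb F_2^h$, the function $C(z,w)=\chi(z\cdot w+p'(z))$ has $\widehat C(\eta,\tau)=2^hH$ and $C(0,0)=1$. Change its value at the origin to $-1$. The new transform has absolute value
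$$|2^hH-2|=2^h-2H\le2^h-2\sigma .$$
Multiply the new function by $\chi(Q')$, where $Q'$ is quadratic of full rank in $2m-2h$ further variables. By (F5) we obtain a sign function $B_a$ on $Z$ with
$$|\widehat{B_a}|\le2^{m-h}(2^h-2\sigma)=2^m-2^{m/2-1}\sigma.$$

Together with (6), this gives
$$4|\widehat{B_a}|+2|\widehat{1_S}(a,\cdot)|\le2^{m+2}-2^{m/2+1}\sigma+2^{m/2+1}(1+\sigma)=2^{n/2}+2^{n/4}.$$
Proposition 5 completes the proof. ∎

**The twelve-variable function.** For $n=12$ the construction can be written out. Let $x,y,z_1,\dots,z_4\in\mathbb F_4$. Let $S$ consist of the 32 pairs $(x,z)$ satisfying
$$z_3=z_4=0,\ x=z_1z_2\qquad\text{or}\qquad z_1=z_2=0,\ x=z_3z_4+1.$$
Put
$$f(x,y,z)=\begin{cases}\mathrm{Tr}(z_1z_3+z_2z_4)+1_S(x,z),&y=0,\\ \mathrm{Tr}\big(y(x+z_1z_2+z_3z_4+1)\big),&y\ne0,\ (z_2,z_4)\ne(0,0),\\ \mathrm{Tr}(xy)+1_{\{z=0\}},&y\ne0,\ z_2=z_4=0.\end{cases}$$
This function is balanced, and the formulas above give the following spectrum.

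| absolute Walsh value | 0 | 32 | 40 | 56 | 64 | 72 |
|---|---|---|---|---|---|---|
| multiplicity | 4 | 120 | 752 | 128 | 900 | 2192 |

The squares sum to $2^{24}$, as they must. The nonlinearity is $2048-36=2012$.

## 6. Proof of Theorem 3

We now use many subspaces. The first step is to construct sign functions whose spectrum is lowered a great deal on a small set and raised only slightly elsewhere.

**Lemma 6.** Let $\Omega$ be an $\mathbb F_2$-space of size $J$, and let $E$ have dimension $m$. Let $\pi_u:E\to E$, for $u\in\Omega$, be affine maps such that $\pi_0=\mathrm{id}$ and $\pi_u(X)$ is affine in $u$ for each $X$. Suppose that the images $I_u=\pi_u(E)$, for $u\ne0$, are pairwise disjoint, have size $2^\rho$, and satisfy $\pi_u(I_u)=I_u$. Suppose also that $J2^{\rho+1}\le2^m$. Put
$$T(X,Y)=\sum_{u\in\Omega}\chi(Y\cdot\pi_u(X)).$$
Then there is a sign function $B$ on $E\times E$ with
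$$|\widehat B|+2^{\rho+1}|T|\le2^m+2^{\rho+1}.$$

*Proof.* Let $\pi$ agree with $\pi_u$ on $I_u$ for each $u\neq0$, and with the identity elsewhere. This is a permutation of $E$. The function $B_0(z,w)=\chi(z\cdot\pi^{-1}(w))$ has transform $2^m\chi(Y\cdot\pi(X))$.

For $u\ne0$, let $N_u$ be the kernel of the linear part of $\pi_u$, so that $|N_u^\perp|=2^\rho$. Obtain $B$ from $B_0$ by changing the sign on the disjoint sets $N_u^\perp\times I_u$.

For $w\in I_u$, we have $X+\pi^{-1}(w)\in N_u$ if and only if $\pi_u(X)=w$. So
$$\sum_{w\in I_u}\ \sum_{z\in N_u^\perp}B_0(z,w)\chi(X\cdot z+Y\cdot w)=2^\rho\chi(Y\cdot\pi_u(X)).$$
Therefore
$$\widehat B(X,Y)=2^m\chi(Y\cdot\pi(X))-2^{\rho+1}\big(T(X,Y)-\chi(Y\cdot X)\big).$$

If $T(X,Y)=0$, the claim follows. Otherwise the affine function $u\mapsto Y\cdot\pi_u(X)$ is constant. Its value equals both $Y\cdot X$ and $Y\cdot\pi(X)$, since $\pi(X)$ is one of the $\pi_u(X)$. Then $|T|=J$ and $|\widehat B|=2^m-2^{\rho+1}(J-1)$, and the claim holds with equality. ∎

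Let $k$ and $r$ be as in Theorem 3. Put
$$m=k-r,\qquad J=2^{r-1},\qquad h=\tfrac12(k+r)=\tfrac m2+r,\qquad\Omega=\mathbb F_2^{r-1}\times\{0\}\subset\mathbb F_2^r.$$
Both $m$ and $h$ are even. We build the data of Proposition 5 as a direct sum of blocks, indexing the subspaces by $u\in\Omega$.

### 6.1 Two kinds of block

A block of *size* $t\ge r$ uses the field $\mathbb F=\mathbb F_{2^t}$, with a fixed linear embedding $\mathbb F_2^r\subseteq\mathbb F$. It consists of:

* the space $\mathbb F^4$, with the quadratic form $\mathrm{Tr}(z_1z_3+z_2z_4)$;
* linear injections $\iota_u:\mathbb F^2\to\mathbb F^4$, on whose images this form vanishes;
* functions $\varphi_u:\mathbb F^2\to\mathbb F$.

Write $\psi=\chi\circ\mathrm{Tr}$. For each block we give maps $\pi_u:\mathbb F^2\to\mathbb F^2$. For each nonzero $a\in\mathbb F_2^r$ we also give an invertible linear change of coordinates $\xi\mapsto(X,Y)\in\mathbb F^2\times\mathbb F^2$ such that
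$$\sum_{e\in\mathbb F^2}\psi(a\varphi_u(e))\,\chi(\xi\cdot\iota_u(e))=2^t\,\psi(\xi_1\xi_2/a)\,\chi\big(Y\cdot(\pi_u(X)+X)\big).\tag{7}$$
In both cases (7) follows from
$$\sum_{e_1,e_2}\psi(ae_1e_2+\alpha e_1+\beta e_2)=2^t\psi(\alpha\beta/a).$$

**Type I.** The data are a linear map $\theta:\Omega\to\mathbb F$ and an element $w\in\mathbb F\setminus\{0\}$. Put
$$\iota_u(e)=(e_1,\ e_2,\ \theta(u)e_2,\ \theta(u)e_1),\qquad\varphi_u(e)=e_1e_2.$$
The sum in (7) equals $2^t\psi\big((\xi_1+\theta(u)\xi_4)(\xi_2+\theta(u)\xi_3)/a\big)$. The matrix
$$M(\lambda)=\begin{pmatrix}0&\lambda\\ \lambda&\lambda^2\end{pmatrix}$$
is additive in $\lambda$ and invertible for $\lambda\ne0$. Expanding the product gives (7) with
$$X=(\xi_2,\xi_3)^{\mathsf T},\qquad Y=a^{-1}(\xi_1,\xi_4)M(w),\qquad\pi_u=M(w)^{-1}M(\theta(u)+w).$$
Thus $\pi_u=0$ if $\theta(u)=w$, and $\pi_u$ is invertible otherwise. If $\theta(u)\ne\theta(v)$, the images of $\iota_u$ and $\iota_v$ meet only in 0.

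**Type II.** The datum is a linear map $\ell:\Omega\to\mathbb F_2$. Put
$$\iota_u(e)=\begin{cases}(e_1,e_2,0,0),&\ell(u)=0,\\(e_1,0,0,e_2),&\ell(u)=1,\end{cases}\qquad\varphi_u(e)=(e_1+u)e_2.$$
The sum in (7) equals $2^t\psi\big(\xi_1u+\xi_1\xi_2/a+\ell(u)\xi_1(\xi_2+\xi_4)/a\big)$. So (7) holds with
$$X=\big((\xi_2+\xi_4)/a,\ \xi_2\big),\qquad Y=(\xi_1,\xi_3),\qquad\pi_u(X)=\big((1+\ell(u))X_1+u,\ X_2\big).$$
If $\ell(u)\ne\ell(v)$, the images of $\iota_u$ and $\iota_v$ meet in codimension $t$.

For both types, $\pi_0=\mathrm{id}$, the point $\pi_u(X)$ is affine in $u$, and $\pi_u$ permutes its own image.

### 6.2 The choice of blocks

Take the following blocks.

* **(a)** For each of the $J-1$ nonzero linear maps $\ell:\Omega\to\mathbb F_2$, a type I block of size $t_1$, with $\theta=\ell$ and $w=1$.
* **(b)** For each $i=1,\dots,r-1$, a type I block of size $t_2$, with $\theta(u)=(u_1,\dots,u_i,0,\dots,0)$ and $w$ the $i$-th unit vector.
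* **(c)** One type I block of size $t_3$, with $\theta(u)=u$ and $w\in\mathbb F_2^r\setminus\Omega$.
* **(d)** For each nonzero $\ell$, a type II block of size $r$.

We choose the sizes so that
$$Jt_1+2t_2+\tfrac12rJ=h,\qquad(J-1)t_1+(r-1)t_2+t_3+(J-1)r=\tfrac m2.\tag{8}$$
Since $h-\frac12rJ$ is even, there is an integer $t_2\in[r,r+J/2)$ for which the first equation gives an integer $t_1$. We have $t_2\le2J$ and $k\ge8rJ^2$, so
$$t_1\ge\frac k{2J}-\frac r2-4\ge3rJ.$$
The second equation then gives
$$t_3=t_1-\tfrac12rJ-(r-3)t_2\ge\tfrac12rJ\ge r.$$
So all the sizes are at least $r$, as required.

Let $Z$, $Q$, $\iota_u$ and $\pi_u$ be the direct sums over all blocks, and let $L_u$ be the image of $\iota_u$. By (8), $\dim Z=2m$ and $\dim L_u=m$. The form $Q$ has full rank and vanishes on every $L_u$. Define $\Phi_u(e)\in\mathbb F_2^r$ by
$$a\cdot\Phi_u(e)=\sum_{\text{blocks}}\mathrm{Tr}(a\varphi_u(e))\qquad(a\in\mathbb F_2^r).$$

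### 6.3 The hypotheses of Lemma 6

Let $u\ne0$. The map $\pi_u$ behaves as follows on the blocks.

* It vanishes on exactly $J/2$ blocks in (a).
* It vanishes on exactly one block in (b), the one indexed by the first nonzero coordinate of $u$.
* It has corank $r$ on exactly $J/2$ blocks in (d).
* It is bijective on every other block.

By (8) its corank is $h$. So $|I_u|=2^\rho$ with $\rho=m/2-r$, and $J2^{\rho+1}=2^{m/2}\le2^m$.

If $u$ and $v$ are distinct and nonzero, some $\ell$ has $\ell(u)=\ell(v)=1$. In the corresponding block of (d), the coordinate $X_1$ equals $u$ on $I_u$ and $v$ on $I_v$. So the images are disjoint. The remaining hypotheses hold block by block.

### 6.4 Completion of the proof

Let $S_0$ be the multiset of all points $(\Phi_u(e),\iota_u(e))$, and let $A$ be the transform of its multiplicity function. Fix $a\ne0$. Multiplying (7) over the blocks and summing over $u$ gives
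$$|A(a,\xi)|=2^{m/2}\,|T(X,Y)|.$$
Since $r+\rho=m/2$, Lemma 6 and (F5) give a sign function $B_a$ on $Z$ with
$$2^r|\widehat{B_a}(\xi)|+2|A(a,\xi)|\le2^k+2^{m/2+1}.\tag{9}$$

It remains to remove repeated points from $S_0$. Above each $z\in Z$ it has $\mu(z)=\#\{u:z\in L_u\}<2^r$ points. Changing the first coordinate of at most $\binom{\mu(z)}2$ of them makes them distinct. This produces a set $S$ satisfying (4).

For $u\ne v$, the codimension of $L_u\cap L_v$ in $L_u$ is $Jt_1$ in the blocks (a), at least $2t_2$ in (b), $2t_3$ in (c), and $\frac12rJ$ in (d). The total is at least $h+2r$, so $|L_u\cap L_v|\le2^{m/2-3r}$. Hence the number of points moved is at most
$$\sum_z\binom{\mu(z)}2\le\binom J2\,2^{m/2-3r}\le2^{m/2-3}.$$

Each move changes the transform by at most 2, so $2|\widehat{1_S}-A|\le2^{m/2-1}$. By (9), condition (5) holds with $\delta=\frac52\,2^{m/2}$. Proposition 5 now gives the first assertion of Theorem 3.

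If $n=2k\ge10^5$, choose $r\in\{3,4,5,6\}$ with $4\mid k+r$. Then $k\ge12\cdot4^6\ge2r4^r$ and $\frac52\,2^{-r/2}<1$. This gives the second assertion.

For the last assertion, take the largest admissible $r$. Then $r\le\log_2k$ and $2(r+4)4^{r+4}>k$, so $2^{-r/2}=O\big((\log k/k)^{1/4}\big)$. ∎

## 7. What remains open

The smallest undetermined even case is now $R(14)\in\{136,140,144\}$. For large even $n$, the excess $R(n)-2^{n/2}$ is at least 8 and is $o(2^{n/4})$. We do not know its true order of growth.
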